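# Covariance-Adaptive Combinatorial Semi-Bandits With Sharp Regret in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a combinatorial semi-bandit, a learner repeatedly selects a feasible set of at most $m$ out of $d$ items and observes the reward of each selected item. The regret depends on the covariance of the rewards, which is rarely known. Existing covariance-adaptive guarantees exceed the lower bound by a polylogarithmic factor in $m$. Moreover, the algorithms that attain them solve a nonlinear combinatorial problem, which can be hard even when the offline problem is easy. We remove both obstacles with the Pilot–Design–Verify (PDV) algorithm. For bounded rewards with arbitrary unknown dependence, its regret is at most $2\sum_i(\kappa_i+1)\log T$ plus a lower-order term with polynomial coefficients, where $\kappa_i$ is the covariance-to-gap ratio of item $i$. On disjoint actions with nonnegative covariances, the coefficient of $\log T$ cannot be smaller than $2\sum_i(\kappa_i-1)$. PDV uses only a linear optimization oracle, which it calls $\mathrm{poly}(d,\log T)$ times in total. We also show that, with this many calls, the exact instance-optimal constant cannot be attained, or even approached within a factor $o(d^{1/6})$.

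## 1 Introduction

The combinatorial semi-bandit is a standard model for sequential decisions that are assembled from parts. A router picks a path and sees the delay on each link. A platform picks an assignment of products to slots and sees which ones are clicked. There may be exponentially many actions, but they share $d$ items, so that playing one action is informative about many others.

The central difficulty is that the errors in the item estimates add up within an action, at a rate determined by their dependence. Let $m$ be the largest action size and $\Delta$ the smallest gap. Two cases mark the extremes.

- (Perfectly correlated items) The errors reinforce each other. The optimal regret has order $dm\log T/\Delta$, and an index policy attains it efficiently [13].
- (Independent items) The errors partly cancel, and the lower bound drops to order $d\log T/\Delta$. The standard optimistic policy attains this up to a factor $\log^2m$, by maximizing a nonlinear index over all actions [1, 3].

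Applications fall between these cases, and the learner does not know where. Perrault, Valko and Perchet [17] adapt to an unknown covariance matrix $\Sigma$. The variance term of their regret bound has order

$$
\log^2(m)\,\log T\,\sum_{i}\ \max_{a\ni i,\ \Delta_a>0}\frac{\sum_{j\in a}(\Sigma_{ij})_+}{\Delta_a},\tag{1}
$$

where $\Delta_a$ is the gap of action $a$. Their lower bound has neither the factor $\log^2m$ nor the positive parts. This leaves three questions. Is the factor $\log^2m$ necessary? Are the positive parts necessary? Can the optimal rate be attained efficiently whenever the offline problem is easy?

### 1.1 Main contributions

We answer all three questions for bounded rewards. PDV replaces $\log^2m$ in (1) by the constant $2$, at an additional cost of $2\log T$ per item for the range of the rewards (Theorem 1). It needs no knowledge of the covariance, allows several optimal actions, and accesses the action set only through linear optimization. The constant $2$ is optimal, and the positive parts cannot be dropped (Theorem 2).

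We then ask whether an efficient policy can go further and attain the Graves–Lai constant of every instance. In the oracle model it cannot, even for independent Bernoulli items (Theorem 3). On the instances that show this, PDV's leading term is optimal up to a universal constant among policies with polynomially many oracle calls in total.

### 1.2 Related works

The closest work is [17] and its continuation by Zhou et al. [21]. Their covariance-adaptive indices are nonlinear in the action, and the efficient algorithm in [21] uses only variances. For independent items, Thompson sampling needs only linear optimization. Its regret has leading term $O(d\log^2(m)\log T/\Delta)$ with an additive term exponential in $m$ [16]. Zhang and Combes [20] obtain $O(d\log(m)\log T/\Delta)$ with polynomial lower-order terms.

Wagenmaker, Katz-Samuels and Jamieson [19] use experimental design in place of optimism. For independent Gaussian noise they obtain bounds of type $d\log T/\Delta$, with an oracle-efficient version up to logarithmic factors. Cuvelier, Combes and Gourdin [2] solve the Graves–Lai program [8] in polynomial time for uncorrelated Gaussian items, provided that a *budgeted* linear maximization problem is tractable. Theorem 3 shows that some such extra assumption is needed. To our knowledge, no earlier polynomial-time policy attains the sharp constant for general action sets, even with independent items.

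Several of our tools are classical. The exploration design is the Eisenberg–Gale, or proportionally fair, allocation [4, 11]. It is a weighted diagonal form of the Kiefer–Wolfowitz design [12], and we compute it by the Fedorov–Wynn iteration [6]. The scheme of guessing, verifying and falling back appears in Karnin [10] and Lattimore and Szepesvári [15]. The concentration argument follows Fan, Grama and Liu [5]. The oracle lower bound hides a random set, as in Svitkina and Fleischer [18].

## 2 Preliminaries

### 2.1 Semi-bandit setting

Let $\mathcal A$ be a family of nonempty subsets of $[d]$, each of size at most $m$, whose union is $[d]$. For $x\in\mathbb R^d$, write $x(a)=\sum_{i\in a}x_i$. The reward vectors $Y_1,Y_2,\ldots\in[0,1]^d$ are i.i.d., with unknown mean $\mu$ and covariance $\Sigma$. In round $t$ the learner plays $A_t\in\mathcal A$ and observes $(Y_{t,i})_{i\in A_t}$. Define

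$$
\Delta_a=\max_{b\in\mathcal A}\mu(b)-\mu(a),\qquad \mathrm{Reg}_T=\sum_{t=1}^T\Delta_{A_t}.
$$

Let $\Delta$ be the minimum of $1$ and all positive gaps. The learner knows $d$, $m$ and $T$. Throughout, $C$ denotes a universal constant whose value may change.

The learner accesses $\mathcal A$ through an **oracle** which, given $x\in\mathbb R^d$, returns a maximizer of $x(a)$. By adding large positive or negative weights, one call also optimizes over the actions that contain, or avoid, prescribed items. It also detects when no such action exists.

### 2.2 Covariance-to-gap ratios

Let $I$ be the set of items that belong to no optimal action. For $i\in I$, define

$$
\Delta_i=\min_{a\ni i}\Delta_a,\qquad
\kappa_i=\max_{a\ni i}\frac{\sum_{j\in a\cap I}(\Sigma_{ij})_+}{\Delta_a}.\tag{2}
$$

The sum $\sum_{i\in I}\kappa_i$ is at most the sum in (1), because it omits all items of optimal actions.

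## 3 PDV: algorithm and regret analysis

### 3.1 Proportionally fair exploration

We give item $i$ a regret budget $\beta_i$. If it is observed $w_i$ times, its price per observation is $\beta_i/w_i$. The first result finds an allocation that essentially stays within the total budget, while no action's total price exceeds its cost.

**Proposition 1.** *Let $\emptyset\ne J\subseteq[d]$. Let $h(a)=c-x(a)$, for given $c\in\mathbb R$ and $x\in\mathbb R^d$, be positive on $\mathcal A_J=\{a\in\mathcal A:a\cap J\neq\emptyset\}$. Let $\beta_i\ge1$ for $i\in J$, let $B=\sum_{i\in J}\beta_i$, and let $\delta\in(0,1]$. There are weights $\alpha_a\ge0$, supported on at most $d+1$ actions of $\mathcal A_J$, such that $w_i=\sum_{a\ni i}\alpha_a$ satisfies*

$$
\sum_{i\in a\cap J}\frac{\beta_i}{w_i}\le h(a)\quad\text{for all }a\in\mathcal A_J,
\qquad \sum_a\alpha_ah(a)\le(1+\delta)B.\tag{3}
$$

*They can be found with $O(dB^2\delta^{-2}\log(2d))$ oracle calls and $\mathrm{poly}(d,B,1/\delta)$ arithmetic operations.*

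To see why this helps, suppose that the gaps and the $\kappa_i$ were known. Take $J=I$, $h(a)=\Delta_a$ and $\beta_i=\kappa_i+1$, and observe item $i$ a total of $n_i=2w_i\log T$ times. The sum of the sample means over $a\cap I$ then has variance at most

$$
\sum_{i\in a\cap I}\frac{1}{n_i}\sum_{j\in a\cap I}(\Sigma_{ij})_+
\le\Delta_a\sum_{i\in a\cap I}\frac{\kappa_i}{n_i}\le\frac{\Delta_a^2}{2\log T}.
$$

This is the precision needed to reject $a$ with error probability $1/T$, and one allocation provides it for all actions at once.

The algorithm has only pilot estimates of these quantities. The next inequality lets it use them without trusting them, because it involves observed squares in place of true variances.

**Proposition 2.** *Let $Z_1,\ldots,Z_n$ be independent, with $|Z_t|\le u$. For all $h,v>0$,*

$$
\mathbb P\Big(\sum_t(Z_t-\mathbb EZ_t)\ge h,\ \ \sum_tZ_t^2\le hv\Big)\le\exp\Big(-\frac{h}{2(u+v)}\Big).
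$$

### 3.2 PDV algorithm

Assume $T\ge3$, and set

$$
L=\log T,\qquad \ell=\log(edL),\qquad \delta=(\ell/L)^{1/3}.
$$

The algorithm runs the following stages until $T$ rounds have been played.

**Stage 1 (pilot).**

1. For each pair $i\le j$ contained in some action, play one such action for a block of $\lceil\ell/\delta^2\rceil$ rounds. Let $\tilde\mu_i$ be the average of $Y_{t,i}$ in block $(i,i)$. Let $M_{ij}$ be the average of $Y_{t,i}Y_{t,j}$ in block $(i,j)$.
2. Set $U_{ij}=U_{ji}=(M_{ij}-\tilde\mu_i\tilde\mu_j)_++6\delta$. For pairs contained in no action, set $U_{ij}=6\delta$.
3. Let $g(a)=\max_b\tilde\mu(b)-\tilde\mu(a)$, and let $a_i$ minimize $g$ over the actions containing $i$. Set
$$
J=\{i:g(a_i)\ge7m\delta\},\qquad h(a)=g(a)-6m\delta .
$$
4. For $i\in J$, let $k_i$ be the smallest integer multiple of $\delta$ such that
$$
\sum_{j\in a\cap J}U_{ij}\le k_ih(a)\quad\text{for all }a\ni i.\tag{4}
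$$

**Stage 2 (design and verification).**

1. If $J\ne\emptyset$, apply Proposition 1 with $\beta_i=k_i+1$, and play each action $a$ exactly $\lceil2L\alpha_a\rceil$ times. Call these the *design rounds*. For $i,j\in J$, use these rounds to compute the number of observations $n_i$, the sample mean $\hat\mu_i$, and
$$
S_{ij}=\sum_{t:\ i,j\in A_t}(Y_{t,i}-\tilde\mu_i)(Y_{t,j}-\tilde\mu_j).
$$
2. For each $i\notin J$, play $a_i$ for $\lceil L/\delta^2\rceil$ rounds. Let $\hat\mu_i$ be the average of $Y_{t,i}$ in those rounds.
3. The test *passes* if
$$
|\hat\mu_i-\tilde\mu_i|\le2\delta\quad(i\in[d]),\qquad S_{ij}\le n_jU_{ij}\quad(i,j\in J).\tag{5}
$$
If it passes, set $W=[d]\setminus J$. Otherwise set $W=[d]$.

**Stage 3 (elimination).** Start with $b_i=a_i$. In phase $p=0,1,\ldots$, do the following.

1. For each $i\in W$, play $b_i$ for $2^p$ rounds. Let $\bar\mu_i$ be the average of $Y_{t,i}$ in those rounds.
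2. For each $i\in W$, reset $b_i$ to a maximizer of $\bar\mu(b)$ over the actions with $i\in b\subseteq W$.
3. Remove from $W$ every $i$ with $\bar\mu(b_i)<\max_{j\in W}\bar\mu(b_j)-2m\sqrt{L2^{-p}}$.

These steps are well defined. If $J\ne\emptyset$, then $\delta\le1/7$ because $g\le m$, and $h\ge m\delta$ on $\mathcal A_J$. If $i\notin J$, then $a_i$ avoids $J$. If $i$ survives a phase, then so does every item of $b_i$.

The verification step is safe however inaccurate the pilot is.

**Proposition 3.** *Fix an optimal action $a^\star$. Conditionally on any outcome of Stage 1, the probability that $a^\star\cap J\neq\emptyset$ and the test passes is at most $1/T+2d/T^2$.*

### 3.3 Regret analysis

**Theorem 1.** *For every action family, every reward distribution on $[0,1]^d$ and every $T\ge3$, PDV satisfies*

$$
\mathbb E[\mathrm{Reg}_T]\le2\sum_{i\in I}(\kappa_i+1)\log T+C\,\frac{d^2m^3}{\Delta^2}(\log T)^{2/3}\big(\log(ed\log T)\big)^{1/3}.\tag{6}
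$$

*It makes $O(d^3\log(2d)(\log T)^{4/3})$ oracle calls in total. Apart from updating running sums, it uses $\mathrm{poly}(d,\log T)$ arithmetic operations in total.*

Substituting into (2) gives the following special case.

**Corollary 1.** *If distinct items have nonpositive covariance, and in particular if they are independent, then the leading term of (6) equals*

$$
2\sum_{i\in I}\Big(\frac{\Sigma_{ii}}{\Delta_i}+1\Big)\log T\ \le\ \frac{5d}{2\Delta}\log T.
$$

We note three consequences.

1. With independent items, the leading term does not depend on $m$. It has the same form as for an ordinary multi-armed bandit with the same variances and gaps.
2. Under arbitrary dependence, $\kappa_i\le m/(4\Delta_i)$. The same algorithm therefore also attains the worst-case order of [13].
3. If the horizon is unknown, restarting with horizons $3^{2^s}$, $s=0,1,\ldots$, multiplies the leading term by at most $4$.

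We next show that (6) is sharp, within the usual class of policies [14].

**Definition 1.** A policy is *uniformly good* for $\mathcal A$ if $\mathbb E[\mathrm{Reg}_T]=o(T^c)$ for every $c>0$ and every reward distribution on $[0,1]^d$.

**Theorem 2.** *The following bounds hold for every uniformly good policy.*

*(a) If the actions are pairwise disjoint and the covariances within each action are nonnegative, then*

$$
\liminf_{T\to\infty}\frac{\mathbb E[\mathrm{Reg}_T]}{\log T}\ge2\sum_{i\in I}(\kappa_i-1).
$$

*(b) Define $\kappa_i^{\pm}$ as in (2), but without the positive parts. For every $d\ge3$ and $0<\Delta\le1/16$, there is an instance with $m=2$ and smallest gap $\Delta$ such that*

$$
\sum_{i\in I}\kappa_i^\pm=\frac1{16\Delta},\qquad
\liminf_{T\to\infty}\frac{\mathbb E[\mathrm{Reg}_T]}{\log T}\ge\frac{d-2}{32\Delta}.
$$

In part (a), the upper and lower coefficients differ by $4|I|$. Their ratio therefore tends to one as the gaps shrink relative to the variances. Part (b) shows that a version of (6) with signed covariances would be wrong by a factor of order $d$.

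## 4 Extension: Limits of oracle-efficient exploration

Some instances admit a smaller constant than (6). For independent Bernoulli items with a unique optimal action $a^\star$, the benchmark is the Graves–Lai constant [1, 8]

$$
c^\star=\inf\Big\{\sum_a\alpha_a\Delta_a:\ \alpha\ge0,\ \ \sum_a\alpha_a\sum_{i\in a}\mathrm{kl}(\mu_i,\mu_i')\ge1\ \text{ for all }\mu'\in\mathcal B\Big\}.
$$

Here $\mathrm{kl}$ is the Bernoulli relative entropy. The set $\mathcal B$ consists of the mean vectors that agree with $\mu$ on $a^\star$ and make $a^\star$ suboptimal.

**Theorem 3.** *Let $j\ge2$ be an integer, $d=16j^6$ and $\log T\ge16$. There is an instance with $d$ independent Bernoulli items for which*

$$
\Delta=\tfrac12,\qquad c^\star\le d/j,\qquad 2\sum_{i\in I}(\kappa_i+1)=3d/2,
$$

*and for which the following holds. Suppose that a policy makes at most $2^{j-2}$ oracle calls. Suppose also that its expected regret is at most $\sqrt T$ on every instance with $d$ independent Bernoulli items and $\Delta\ge1/2$, for every valid oracle. Then on this instance*

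$$
\mathbb E[\mathrm{Reg}_T]\ge\frac{d}{256}\log T.
$$

Consider any policy with $\mathrm{poly}(d,\log T)$ oracle calls and regret at most $\mathrm{poly}(d,1/\Delta)\log T$. It meets both hypotheses when $\log T\asymp d^s$, for any fixed $s\ge1$ and all large $d$. Its regret is then $\Omega(d^{1/6})\,c^\star\log T$. Since $s$ is arbitrary, no additive polynomial in $d$ can absorb the excess. The theorem concerns the total number of calls, so it does not cover policies that call the oracle in every round.

## 5 Conclusion

We determined the sharp covariance-dependent leading term for combinatorial semi-bandits, up to an additive constant per item, and attained it using only linear optimization. We also showed that the finer Graves–Lai benchmark can require superpolynomially many oracle calls. The remainder in (6) is polynomial but not optimized, so the improvement over earlier bounds is in the coefficient of $\log T$ and need not be visible at short horizons. Reducing the remainder, and keeping the constant $2$ without knowing the horizon, are left open.

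## Appendix A Proof

We use two elementary inequalities. Hoeffding's inequality [9] states that a sum of $n$ independent variables, each in an interval of length $b$, exceeds its mean by at least $s$ with probability at most $\exp(-2s^2/(nb^2))$. Also, for $0\le x<1$ and $z\ge-x$,

$$
z-\log(1+z)=\int_0^z\frac{s}{1+s}\,ds\le\frac{z^2}{2(1-x)}.\tag{7}
$$

In the analysis of PDV, we let Stages 1 and 2, and any phase already begun, run to completion even if they pass round $T$. This can only increase the regret.

### A.1 Analysis of the design and the test

**Proof of Proposition 1.** Put $\pi_i=\beta_i/B$, and for $a\in\mathcal A_J$ put $f_a=\mathbf 1_{a\cap J}/h(a)\in\mathbb R^J$. We maintain a convex combination $z=\sum_a\lambda_af_a$ and the potential $\Phi(z)=\sum_i\pi_i\log z_i$.

For each $i\in J$, let $a_i$ minimize $h$ among the actions containing $i$. Start from the average of the vectors $f_{a_i}$. Initially $z_i\ge1/(d\,h(a_i))$, and always $z_i\le1/h(a_i)$. Thus $\Phi$ can increase by at most $\log d$ in total.

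Set $R=2B$ and $\tau=\delta/(2R^2)$. As long as some $a\in\mathcal A_J$ satisfies

$$
\sum_{i\in a\cap J}\pi_i/z_i>(1+\delta)h(a),\tag{8}
$$

replace $z$ by $(1-\tau)z+\tau f_a$. Both sides of (8) are affine in the indicator of $a$. Hence $|J|$ oracle calls, each forcing one item of $J$, find such an action or show that there is none.

To bound the progress, let $r_i=\min\{f_{a,i}/z_i,R\}$. Then $\sum_i\pi_ir_i\ge1+\delta$. This follows from (8) if no term is truncated, and from $\pi_iR\ge2$ otherwise. By (7) with $x=1/2$, the potential increases by at least

$$
\sum_i\pi_i\log\big(1+\tau(r_i-1)\big)\ge\tau\delta-\tau^2R^2=\frac{\delta^2}{4R^2}.
$$

So there are at most $16B^2\delta^{-2}\log d$ updates.

At termination, set $\alpha_a=(1+\delta)B\lambda_a/h(a)$. Then $w=(1+\delta)Bz$ and $\sum_a\alpha_ah(a)=(1+\delta)B$, and the failure of (8) gives (3). Finally, $(w,\sum_a\alpha_ah(a))$ is a nonnegative combination of the vectors $(\mathbf 1_{a\cap J},h(a))\in\mathbb R^{|J|+1}$. Carathéodory's reduction, carried out by Gaussian elimination, preserves this vector and leaves at most $d+1$ actions. ∎

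**Proof of Proposition 2.** Let $\lambda=1/(u+v)$, so that $1-\lambda u=\lambda v$. By (7) with $x=\lambda u$,

$$
\mathbb E\exp\Big(\lambda Z_t-\frac{\lambda Z_t^2}{2v}\Big)\le1+\lambda\mathbb EZ_t\le e^{\lambda\mathbb EZ_t}.
$$

By independence, $\exp\big(\lambda\sum_t(Z_t-\mathbb EZ_t)-\frac{\lambda}{2v}\sum_tZ_t^2\big)$ has mean at most one. On the stated event it is at least $e^{\lambda h/2}$. Markov's inequality finishes the proof. ∎

**Proof of Proposition 3.** Condition on Stage 1, which fixes the schedule of Stage 2. Suppose that $D=a^\star\cap J$ is nonempty. By Hoeffding's inequality, except with probability $2d/T^2$,

$$
|\hat\mu_i-\mu_i|\le\delta\quad\text{for all }i\notin J.\tag{9}
$$

Suppose that (9) holds and the test passes. Then $|\mu_i-\tilde\mu_i|\le3\delta$ for $i\notin J$. A maximizer $\tilde a$ of $\tilde\mu$ avoids $J$, since $g(\tilde a)=0$. Therefore

$$
\tilde\mu(\tilde a)-3m\delta\le\mu(\tilde a)\le\mu(a^\star)\le\tilde\mu(a^\star)+3m\delta+\sum_{i\in D}(\mu_i-\hat\mu_i).
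$$

It follows that $\sum_{i\in D}(\mu_i-\hat\mu_i)\ge h(a^\star)$.

For each design round $t$, define

$$
Z_t=\sum_{i\in D\cap A_t}\frac{\tilde\mu_i-Y_{t,i}}{n_i},\qquad\text{and let}\quad u=\sum_{i\in D}\frac1{n_i},\quad v=\sum_{i\in D}\frac{k_i}{n_i}.
$$

Given Stage 1, the $Z_t$ are independent, $|Z_t|\le u$, and $u$ and $v>0$ are deterministic. On the event under consideration,

$$
\sum_t(Z_t-\mathbb EZ_t)=\sum_{i\in D}(\mu_i-\hat\mu_i)\ge h(a^\star).
$$

On the same event, (5) and (4) give

$$
\sum_tZ_t^2=\sum_{i,j\in D}\frac{S_{ij}}{n_in_j}\le\sum_{i\in D}\frac1{n_i}\sum_{j\in D}U_{ij}\le h(a^\star)\,v.
$$

Since $n_i\ge2Lw_i$, inequality (3) gives $u+v\le h(a^\star)/(2L)$. By Proposition 2, the event has probability at most $e^{-L}=1/T$. ∎

Let $G$ be the event that every $\tilde\mu_i$ and every $M_{ij}$ is within $\delta$ of its expectation. There are at most $2d^2$ such averages, so

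$$
\mathbb P(G^c)\le4d^2e^{-2\ell}\le4/L^2.\tag{10}
$$

On $G$, for all actions $a$ and all pairs $i,j$ contained in some action,

$$
|g(a)-\Delta_a|\le2m\delta,\qquad(\Sigma_{ij})_++3\delta\le U_{ij}\le(\Sigma_{ij})_++9\delta.\tag{11}
$$

**Lemma 1.** *If $m\delta\le1$, then conditionally on any outcome of Stage 1 in $G$, the test fails with probability at most $5d/L^2$.*

*Proof.* For $i\in J$, inequality (3) gives $w_i\ge1/h(a_i)\ge1/m$. Thus

$$
n_i\delta^2\ge2L\delta^2/m=2\ell/(m\delta)\ge\ell .
$$

The first check in (5) can fail only if $|\hat\mu_i-\mu_i|>\delta$. This has probability at most $2e^{-2\ell}$ for $i\in J$, and at most $2/T^2$ for $i\notin J$.

The second check is trivial for pairs contained in no action. For any other pair, $S_{ij}$ is a sum of at most $n_j$ independent terms in $[-1,1]$. Each term has mean

$$
\Sigma_{ij}+(\mu_i-\tilde\mu_i)(\mu_j-\tilde\mu_j)\le(\Sigma_{ij})_++\delta .
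$$

By (11), failure requires $S_{ij}$ to exceed its mean by $2\delta n_j$. This has probability at most $e^{-2n_j\delta^2}\le e^{-2\ell}$. The total is at most $3d^2e^{-2\ell}+2d/T^2\le5d/L^2$. ∎

### A.2 Proof of regret upper bound

**Lemma 2.** *Condition on the history before Stage 3.*

*(i) If $W$ contains an optimal action, the expected regret of Stage 3 is at most $Cdm^2L/\Delta$.*

*(ii) If $W=[d]\setminus I$, it is at most $Cd^2m^3/\Delta^2$.*

*Proof.* Put $r_p=\sqrt{L2^{-p}}$. Let $F$ be the event that, in every phase $p$, all estimates $\bar\mu_i$ are within $r_p$ of their means. At most $T$ phases are begun, and each uses fresh samples, so $\mathbb P(F^c)\le2d/T$. The event $F^c$ and phase $0$ together contribute at most $3dm$ to the expected regret.

On $F$, an optimal action contained in $W$ has empirical value within $2mr_p$ of the maximum. Its items are therefore never removed. Consequently, every action played in phase $p+1$ has gap at most $4mr_p$. These phases contribute at most

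$$
\sum_{p:\ 4mr_p\ge\Delta}d\,2^{p+1}\cdot4mr_p\le Cdm^2L/\Delta,
$$

which proves (i).

In case (ii), on $F$, each $i\in W$ always belongs to an optimal action inside $W$. So $b_i$ is optimal in phase $p+1$ unless some estimate from phase $p$ errs by at least $\Delta/(2m)$. These phases contribute, in expectation, at most

$$
\sum_{p\ge0}dm\,2^{p+1}\cdot2d\exp\Big(-\frac{2^p\Delta^2}{2m^2}\Big)\le Cd^2m^3/\Delta^2.\qquad∎
$$

**Proof of Theorem 1.** Write $\mathcal R=d^2m^3L\delta/\Delta^2$, so that the remainder in (6) is $C\mathcal R$. Note that $L\delta=\ell/\delta^2\ge1$ and $\delta^{-1}\le L^{1/3}$.

*Step 1: the pilot and the exceptional events.* Stage 1 costs at most $d^2m(L\delta+1)\le2\mathcal R$.

If $J\neq\emptyset$, then $\delta\le1/7$, $U_{ij}\le1+6\delta$ and $h\ge m\delta$ on $\mathcal A_J$. Hence

$$
\beta_i\le\frac{1+6\delta}{\delta}+\delta+1\le\frac3\delta,\qquad B\le\frac{3d}\delta,\qquad\sum_a\alpha_a\le\frac{6d}{\delta^2}.\tag{12}
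$$

Stage 2 therefore always lasts at most $13dL/\delta^2+3d\le16dL^2$ rounds. By (10), the event $G^c$ contributes at most $64dm$ to its expected regret.

Let $E$ be the event that $W$ contains no optimal action at the start of Stage 3. By Proposition 3, this event contributes at most $mT(1/T+2d/T^2)\le3dm$ to the expected regret of Stage 3.

It remains to bound Stage 2 on $G$ and Stage 3 outside $E$. We distinguish two cases.

*Step 2: the case $\Delta\ge16m\delta$.* Work on $G$. If $i\notin I$, then (11) gives $g(a_i)\le2m\delta$ and $\Delta_{a_i}\le4m\delta<\Delta$. Thus $i\notin J$ and $a_i$ is optimal. If $i\in I$, then $g(a_i)\ge14m\delta$. Hence $J=I$, and the second step of Stage 2 incurs no regret.

Put $x=8m\delta/\Delta$, so that $\delta\le x\le1/2$. For $i\in I$ and $a\ni i$, (11) gives

$$
h(a)\ge(1-x)\Delta_a,\qquad\sum_{j\in a\cap J}U_{ij}\le(\kappa_i+2x)\Delta_a .
$$

Therefore

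$$
\beta_i\le\frac{\kappa_i+2x}{1-x}+\delta+1\le(1+Cx)(\kappa_i+1).
$$

By (3), the design rounds cost at most

$$
\frac{2L}{1-x}\sum_a\alpha_ah(a)+(d+1)m\le2L(1+Cx)\sum_{i\in I}(\kappa_i+1)+2dm.
$$

Since $\kappa_i+1\le2m/\Delta$, this is at most $2L\sum_{i\in I}(\kappa_i+1)+C\mathcal R$.

By (10) and Lemma 1, Stage 3 starts from $W=[d]\setminus I$ except with probability $9d/L^2$. By Lemma 2, its expected regret outside $E$ is at most

$$
\frac{Cd^2m^3}{\Delta^2}+\frac{9d}{L^2}\cdot\frac{Cdm^2L}{\Delta}\le C\mathcal R .
$$

*Step 3: the case $\Delta<16m\delta$.* On $G$, every $a\in\mathcal A_J$ satisfies $\Delta_a\le h(a)+8m\delta\le9h(a)$. By (3) and (12), the design rounds cost at most $CdL/\delta+2dm$.

For $i\notin J$ we have $\Delta_{a_i}\le\min\{9m\delta,m\}$. The rest of Stage 2 thus costs at most $9dmL/\delta+dm$. Both bounds are at most $C\mathcal R$, because $1/\delta\le\delta(16m/\Delta)^2$.

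Outside $E$, Lemma 2(i) bounds the expected regret of Stage 3 by $Cdm^2L/\Delta$. This is at most $C\mathcal R$, because $1\le16m\delta/\Delta$. This proves (6).

*Step 4: computation.* The pilot actions and the $a_i$ take $O(d^2)$ oracle calls. For a given value of $k_i$, condition (4) is checked by one call, so bisection finds $k_i$ with $O(\log(1/\delta))$ calls. By Proposition 1 and (12), the design takes $O(d^3\delta^{-4}\log(2d))$ calls. Stage 3 takes $O(d\log T)$ calls. Since $\delta^{-4}\le L^{4/3}$, the stated total follows. All other computations, apart from the running sums, are polynomial in $d$ and $L$. ∎

### A.3 Proof of regret lower bound

We use the standard change-of-measure argument [7, 14]. For probability measures $\mathbb P,\mathbb P'$ and an event $E$, data processing gives

$$
\mathrm{KL}(\mathbb P\,\|\,\mathbb P')\ge\mathbb P(E)\log\frac1{\mathbb P'(E)}-\log2.\tag{13}
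$$

Write $\nu_a$ for the law of $(Y_{t,i})_{i\in a}$ under a reward distribution $\nu$. Write $N_a$ for the number of plays of $a$.

**Lemma 3.** *Suppose that $\nu_b=\nu'_b$ for all actions $b\neq a$. Suppose also that $a$ is suboptimal under $\nu$ and is the unique optimal action under $\nu'$. Then every uniformly good policy satisfies*

$$
\liminf_{T\to\infty}\frac{\mathbb E_\nu N_a}{\log T}\ge\frac1{\mathrm{KL}(\nu_a\|\nu'_a)}.
$$

*Proof.* By the chain rule, the divergence between the laws of the two runs equals $\mathbb E_\nu N_a\cdot\mathrm{KL}(\nu_a\|\nu_a')$. Take $E=\{N_a\le T/2\}$. Markov's inequality gives $\mathbb P_\nu(E)\to1$ and $\mathbb P_{\nu'}(E)=o(T^{c-1})$ for every $c>0$. Now apply (13). ∎

**Proof of Theorem 2.** (a) Fix a suboptimal action $a$. Put $X=Y_1(a)-\mu(a)$ and $v=\mathbb EX^2$. By the assumptions, $a\subseteq I$ and $v/\Delta_a=\sum_{i\in a}\kappa_i$. It suffices to show that

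$$
\liminf_{T\to\infty}\frac{\Delta_a\mathbb EN_a}{\log T}\ge2\Big(\frac v{\Delta_a}-|a|\Big)
$$

and to sum over $a$. We may assume that the right side is positive.

Choose $\theta\in(\Delta_a/v,\,1/|a|)$. Under $\nu'$, let the items of $a$ have density $1+\theta X$ with respect to $\nu_a$. Let the other items keep their joint law, independently of the items of $a$. The mean of $a$ increases by $\theta v>\Delta_a$. By (7),

$$
\mathrm{KL}(\nu_a\|\nu'_a)=\mathbb E\big[\theta X-\log(1+\theta X)\big]\le\frac{\theta^2v}{2(1-\theta|a|)}.
$$

Apply Lemma 3 and let $\theta\downarrow\Delta_a/v$.

(b) Take the actions $\{1\}$ and $\{2,k\}$ for $3\le k\le d$. Dropping the time index, let $\xi,\zeta$ be independent fair bits, and set

$$
Y_1=\frac34+\Delta,\qquad Y_2=\frac{\xi+\zeta}2,\qquad Y_k=\frac{1-\xi}2\quad(k\ge3).
$$

Each action $\{2,k\}$ has reward $(1+\zeta)/2$ and gap $\Delta$. This reward has covariance $1/16$ with $Y_2$ and covariance $0$ with $Y_k$. Hence $\sum_{i\in I}\kappa_i^\pm=1/(16\Delta)$.

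Fix $k\ge3$ and $\theta\in(4\Delta,1/2)$. Define $\nu'$ by changing only $Y_k$, and only on the event $\{Y_2=1/2\}$. On that event, redraw $Y_k$ to be $1/2$ with probability $1/2+\theta$, and $0$ otherwise. Its mean increases by $\theta/4>\Delta$, and no other action is affected.

The divergence for the action $\{2,k\}$ is $-\frac14\log(1-4\theta^2)$. As $\theta\downarrow4\Delta$, it tends to a limit of at most $32\Delta^2$. Apply Lemma 3 and sum over $k$. ∎

### A.4 Proof of the oracle lower bound

**Proof of Theorem 3.** Put $r=j^2$ and $n=8r^3=d/2$. Split the items into two sets $O$ and $P$ of size $n$. An *exchange of type $(p,q)$* is a set $(O\setminus B)\cup A$ with $A\subseteq P$, $B\subseteq O$, $|A|=p$ and $|B|=q$. Let $\mathcal A$ consist of $O$ together with

- all *small* exchanges, of type $(j,\ j+1)$;
- all *large* exchanges, of type $(j+r^2,\ j+1+r(r+1))$.

All items are independent Bernoulli$(1/2)$. Fix any deterministic oracle for $\mathcal A$.

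*Step 1: the constants.* The unique optimal action is $O$. Small exchanges have gap $1/2$, and large exchanges have gap $(r+1)/2$. Thus $I=P$, $\kappa_i=1/2$, and $2\sum_{i\in I}(\kappa_i+1)=3d/2$. Every exchange $a\in\mathcal A$ satisfies

$$
|a\cap P|\le4j\Delta_a^2,\qquad|a\cap P|\le2r\Delta_a.\tag{14}
$$

Cover $P$ by at most $n/r^2$ large exchanges, and give each of them weight $2j$. If $\mu'\in\mathcal B$, then some exchange $a\in\mathcal A$ has $\sum_{i\in a\cap P}(\mu_i'-\mu_i)>\Delta_a$. By Pinsker's inequality, Cauchy–Schwarz and (14),

$$
2j\sum_{i\in P}\mathrm{kl}(\mu_i,\mu_i')\ge\frac{4j\Delta_a^2}{|a\cap P|}\ge1.
$$

These weights are therefore feasible, and $c^\star\le2j\cdot(n/r^2)\cdot r=d/j$.

*Step 2: a hidden action.* Let $H=(O\setminus B)\cup A$ be a uniformly random exchange of type $(j+r,\ j+r+2)$. We claim that, for every fixed $x\in\mathbb R^d$,

$$
\mathbb P\Big(x(H)>\max_{a\in\mathcal A}x(a)\Big)\le2^{-j}.\tag{15}
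$$

Give $i\in P$ the score $x_i$, and give $i\in O$ the score $-x_i$. The $x$-value of an exchange is then $x(O)$ plus the total score of the exchanged items. In each of $P$ and $O$, call the $2r^2$ items of highest score *top* items, breaking ties arbitrarily.

We have $|A|,|B|\le2r$. So each of $A$ and $B$ contains more than $j$ top items with probability at most

$$
\big(2r\cdot2r^2/n\big)^{j+1}=2^{-j-1}.
$$

Suppose that neither does. Split $A\cup B$ into a part of type $(j,j+1)$ that contains all its top items, and a remainder of type $(r,r+1)$.

- If the remainder has nonpositive score, the first part gives a small exchange at least as good as $H$.
- Otherwise, add to the first part $r$ disjoint groups of type $(r,r+1)$, made of unused top items. There are enough of them, since $2r^2-j\ge r(r+1)$. Each group scores at least as much as the remainder, so the resulting large exchange is at least as good as $H$.

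This proves (15).

*Step 3: the alternative instance.* Put $k=|A|=j+r\ge6$. Obtain $\mu^H$ from $\mu$ by increasing the mean of each item of $A$ by $2/k$. Under $\mu^H$, the action $H$ has mean $n/2+1$. A small exchange has mean at most $n/2-1/2+2j/k$, and a large exchange has mean at most $n/2-(r+1)/2+2$. So in the instance $(\mathcal A\cup\{H\},\mu^H)$, every action of $\mathcal A$ has gap at least $1/2$.

Both families have $m=n$. Let the oracle for $\mathcal A\cup\{H\}$ agree with the oracle for $\mathcal A$, except when $H$ is strictly better.

Run the policy with the oracle for $\mathcal A$. Let $\mathbb P$ and $\mathbb P'$ be the joint laws of $H$ and this run, when the rewards have means $\mu$ and $\mu^H$ respectively. Let $E$ be the event that $H$ is strictly better for none of the queries.

Under $\mathbb P$, the run is independent of $H$. So (15) gives $\mathbb P(E)\ge1-2^{j-2}2^{-j}=3/4$.

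Under $\mathbb P'$, on the event $E$, the run coincides with the run on the alternative instance. It plays only actions of $\mathcal A$, so its regret there is at least $T/2$. The regret hypothesis therefore gives $\mathbb P'(E)\le2/\sqrt T$. By (13),

$$
\mathrm{KL}(\mathbb P\,\|\,\mathbb P')\ge\tfrac38\log T-2\ge\tfrac14\log T.
$$

*Step 4: the cost of this information.* Each item of $P$ belongs to $A$ with probability $k/n$. Also,

$$
\mathrm{kl}\big(\tfrac12,\tfrac12+\tfrac2k\big)=-\tfrac12\log(1-16/k^2)\le16/k^2 .
$$

The chain rule and the second inequality in (14) give

$$
\mathrm{KL}(\mathbb P\,\|\,\mathbb P')\le\frac{16}{kn}\,\mathbb E\sum_{t=1}^T|A_t\cap P|\le\frac{32}{n}\,\mathbb E[\mathrm{Reg}_T].
$$

Combining the two bounds on the divergence yields $\mathbb E[\mathrm{Reg}_T]\ge(n/128)\log T=(d/256)\log T$. ∎
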